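# How Much Can a Mediator Help or Harm Competing Firms?

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies mediators in Bayesian games with submodular welfare, and addresses the gaps left open by Fujii (2025). We show that a mediator who cannot verify reports may be useless, even when the players' stakes in lying are arbitrarily small. Hence the price of stability of communication equilibria in basic utility games is exactly $1-1/e$ under independent priors, and is polynomially small in the number of players under correlated priors. The best previous upper bound in both cases was $4/5$. For a mediator who observes independent types, we determine the exact price of anarchy under coverage welfare. It is $0.3623\ldots$, a constant defined by the Dickman distribution, and threshold mediators come arbitrarily close to it.

## 1 Introduction

Firms that compete for the same consumers often duplicate each other's efforts, because none of them knows what the others are able to offer. An intermediary could collect this information and advise each firm where to go. But a firm may lie to the intermediary, or ignore its advice. How much of the lost welfare can a well-meaning intermediary recover? And how much more can a badly designed one destroy?

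Fujii (2025) posed these questions for the Bayesian version of Vetta's (2002) utility games, which include competitive facility location and market coverage. When each player earns her marginal contribution, a mediator who observes types can attain optimal welfare. With no mediator, the best equilibrium is guaranteed only a $1-1/e$ fraction under independent priors, and a $\Theta(1/\sqrt n)$ fraction under correlated priors. For a mediator who must *ask* for the types, Fujii showed that the guarantee is at most $4/5$. This left open whether such a mediator improves the guarantee at all, and whether it always secures a constant fraction.

Our answers to these questions have a parallel in Gradwohl and Tennenholtz's (2020) study of data sharing between two retailers. They set the obedience constraints aside and keep one linear constraint per firm, written in terms of the probabilities that consumers are served. The constraint that binds belongs to a fully informed firm, who earns more whenever her rival misses a consumer. It limits how far the rival can be moved from what she would do on her own data, and a threshold rule attains the limit. We show that a chain of such firms, each with a negligible stake, can shut down a mediator entirely.

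A small example shows how. There are three firms and two consumers. Each firm is present in the market with probability $1/2$, independently, and a present firm can serve one consumer of her choice. A planner who sees who is present serves $11/8$ consumers on average. Without communication, the best plan sends two firms to one consumer and the third firm to the other, and serves $5/4$. A mediator can close this gap, since an absent firm has no reason to claim that she is present.

Now give each firm a tiny side business, which she runs whether or not she is present, and whose profit depends on what her rivals do. Let $V_k$ be the expected number of consumers served by truly present firms when firms $1,\dots,k$ always claim to be present. We can design firm $k$'s side business so that her gain from a false claim is proportional to $V_{k-1}-V_k$. Truthfulness then requires $V_0\le V_1\le V_2\le V_3$. But if all three firms always claim to be present, the mediator learns nothing, and so $V_3\le 5/4$. The mediator is now worthless.

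### 1.1 Contribution

In Section 3 we study mediators who cannot verify types. Theorem 1 shows that the example is general. Take any full-support game in which each player is either present or absent. An arbitrarily small perturbation, which changes no best response, makes the best mediator no better than none. Theorems 2 and 3 derive the consequences for independent and correlated priors.

In Section 4 we study the worst obedient mediator when types are independent and observed. Theorems 4 and 5 give the exact price of anarchy for coverage welfare. Theorem 5 also answers Fujii's question of whether the upper bound of $0.441$ for valid games extends to basic games. It does, and with a smaller constant.

| Quantity | Fujii (2025) | This paper |
|---|---|---|
| Stability, communication equilibria, independent priors | between $1-1/e$ and $4/5$ | exactly $1-1/e$ |
| Stability, communication equilibria, correlated priors | between $\Omega(n^{-1/2})$ and $4/5$ | $O((\log n/n)^{1/5})$ |
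| Anarchy, Bayesian solutions, independent priors | between $0.316$ and $0.441$ | below $0.3624$; exactly $0.3623\ldots$ for coverage |

We do not determine the exponent in the second row, or the constant in the third row beyond coverage welfare. Section 2 presents the model, and Section 5 concludes.

### 1.2 Related Literature

Our paper is closest to Fujii (2025), whose model we adopt. The $4/5$ bound there comes from two players, one of whom has no choice of action but lies in order to steer the other. Our absent players have a similar motive. What is new is that their constraints compose, so that ruling out single lies has the force of ruling out a joint lie by everyone.

Our method resembles that of Gradwohl and Tennenholtz (2020). They assume truthful reports, and the constraint that binds for them is participation. In Section 3 that role passes to truthful reporting. In Section 4 we also pair a relaxed linear problem with a threshold rule, but for the worst mediator.

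The paper also belongs to the literature on communication equilibria (Myerson, 1982; Forges, 1986). Goltsman and Pavlov (2014) and Dai and Merotto (2026) ask when mediation can be informative in oligopoly and linear-quadratic games. The latter show that payoff terms which leave best responses unchanged can decide the answer. Their focus is on a fixed parametric family, whereas ours is on worst-case welfare.

Finally, we borrow several tools. The chain $V_0,\dots,V_n$ is a hybrid argument, and its reliance on unlikely states recalls Rubinstein (1989). The welfare function in Section 3.3 adapts the matroids of Balcan and Harvey (2011). The resampling deviation in Section 4.1 is due to Roughgarden (2012) and Syrgkanis (2012). Lemma 3 concerns posteriors induced by independent signals. He, Sandomirskiy, and Tamuz (2021) study such posteriors and connect them to reduced-form auctions (Border, 1991), and our proof likewise uses an auction's interim winning probabilities.

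## 2 Model and Preliminaries

There are $n$ players. Player $i$ has a type $\theta_i$ from a finite set, and the profile $\theta$ is drawn from a common prior $\rho$. Type $\theta_i$ chooses from a finite nonempty set of actions $A_i^{\theta_i}$, and these sets are pairwise disjoint. We identify an action profile $a$ with the set of its actions. Welfare is $f(a)$, where $f$ is a nonnegative, monotone, submodular function on sets of actions.

The game is *valid* if the utilities satisfy
$$v_i(a)\ge f(a)-f(a_{-i})\qquad\text{and}\qquad \sum_i v_i(a)\le f(a).$$
It is *basic* if $v_i(a)=f(a)-f(a_{-i})$ for all $i$ and $a$. Basic games are valid, by submodularity. We call $f$ a *coverage function* if each action serves a set of weighted consumers, and $f(S)$ is the total weight served by the actions in $S$.

A *mediator* $\pi$ maps each reported profile $\theta$ to a distribution over the action profiles feasible for $\theta$, and privately recommends to each player her action. It is a *communication equilibrium* if, for all $i,\theta_i,\theta_i'$ and all $\phi:A_i^{\theta_i'}\to A_i^{\theta_i}$,
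$$\sum_{\theta_{-i}}\rho(\theta)\,\mathbb E_{a\sim\pi(\theta)}[v_i(a)]\ \ge\ \sum_{\theta_{-i}}\rho(\theta)\,\mathbb E_{a\sim\pi(\theta_i',\theta_{-i})}[v_i(\phi(a_i),a_{-i})].\tag{1}$$
It is a *Bayesian solution* if (1) holds whenever $\theta_i'=\theta_i$. This is the appropriate notion when the mediator observes types.

Let $W(\pi)$ be the expected welfare when all players are truthful and obedient. Let $\mathrm{OPT}$ be the expectation of the maximal welfare feasible for $\theta$. Let $\mathrm{STR}$ be the maximal expected welfare when each player's action depends only on her own type. The *price of stability* and *price of anarchy* of a game are the largest and smallest values of $W(\pi)/\mathrm{OPT}$ over its equilibria. For a class of games, we take the infimum over the class.

We use the following result for lower bounds.

**Proposition 1** (Fujii, 2025). *Every basic game has a Bayes–Nash equilibrium, and hence a communication equilibrium, with welfare $\mathrm{STR}$. Moreover, $\mathrm{STR}=\Omega(\mathrm{OPT}/\sqrt n)$, and $\mathrm{STR}\ge(1-1/e)\mathrm{OPT}$ if types are independent.*

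## 3 Unverifiable Types

### 3.1 When is a mediator useless?

An *entry game* is a basic game in which each player has two types. If player $i$ is *present*, she chooses from a set $A_i$. If she is *absent*, her only action is $\bot_i$, and adding $\bot_i$ to a set never changes $f$. A type profile is then the set $R$ of present players. Writing $x_R=\{x_i:i\in R\}$, we have
$$\mathrm{STR}=\max_{x\in\prod_iA_i}\mathbb E_R[f(x_R)].$$

**Theorem 1.** *Let $\Gamma$ be an entry game with welfare $f$, in which $\rho(R)>0$ for every $R\subseteq[n]$. For every $\eta>0$ there is a coverage function $g$ such that the basic game $\Gamma'$ with welfare $f+g$ has the following properties.*

*(a) Every action profile $a$ has $g(a)=\eta$, and the utilities of player $i$ in $\Gamma$ and $\Gamma'$ differ by a term that depends only on $a_{-i}$.*

*(b) Every communication equilibrium of $\Gamma'$ has welfare at most $\mathrm{STR}(\Gamma)+\eta=\mathrm{STR}(\Gamma')$.*

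By (a), the two games have the same Bayes–Nash equilibria and the same Bayesian solutions. Only the incentive to report truthfully changes.

The function $g$ is the side business of our example. It gives player $k$ consumers whom she always serves, and who are profitable only when her rivals miss them. Her loss is designed to track the success of the truly present players in the hypothetical situation where players $1,\dots,k-1$ already claim to be present.

**Proof.** Fix a player $k$ and an action profile $b$ of the other players. Let $T(b)$ be the set of players $j\ne k$ with $b_j\neq\bot_j$, and define
$$H_k(b)=\frac1{\rho(T(b))}\sum_{R:\ R\cup[k-1]=T(b)}\rho(R)\,f(b_R).$$
An empty sum is zero. Let $C$ exceed all these numbers.

For each pair $(k,b)$, create a consumer of weight $c\,(C-H_k(b))$, where $c>0$ is chosen so that the total weight is $\eta$. This consumer is served by every action of player $k$, including $\bot_k$. For each $j\ne k$, the consumer is also served by every action of player $j$ except $b_j$. Let $g$ be the resulting coverage function.

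A full profile $a$ serves every consumer, so $g(a)=\eta$. The profile $a_{-k}$ serves every consumer except $(k,a_{-k})$. Thus player $k$'s utility in $\Gamma'$ is
$$f(a)-f(a_{-k})+c\,(C-H_k(a_{-k})),$$
which proves (a).

For (b), let $\pi$ be a communication equilibrium of $\Gamma'$. For $k=0,\dots,n$, set
$$V_k=\sum_R\rho(R)\,\mathbb E_{a\sim\pi(R\cup[k])}[f(a_R)].$$
Then $W(\pi)=V_0+\eta$. Also $V_n\le\mathrm{STR}(\Gamma)$, since $\pi([n])$ does not depend on $R$. It remains to show that $V_{k-1}\le V_k$.

An absent player $k$ has utility $c\,(C-H_k(a_{-k}))$. Apply (1) to the deviation in which she reports that she is present and then plays $\bot_k$. This gives
$$\sum_{T\not\ni k}\rho(T)\,\mathbb E_{a\sim\pi(T)}[H_k(a_{-k})]\ \le\ \sum_{T\not\ni k}\rho(T)\,\mathbb E_{a\sim\pi(T\cup\{k\})}[H_k(a_{-k})].$$
On both sides $T(a_{-k})=T$. Substituting the definition of $H_k$ therefore yields
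$$\sum_{R\not\ni k}\rho(R)\,\mathbb E_{a\sim\pi(R\cup[k-1])}[f(a_R)]\ \le\ \sum_{R\not\ni k}\rho(R)\,\mathbb E_{a\sim\pi(R\cup[k])}[f(a_R)].$$
The sets $R\ni k$ contribute equally to $V_{k-1}$ and $V_k$, because for them $R\cup[k-1]=R\cup[k]$. Hence $V_{k-1}\le V_k$. ∎

It now suffices to find entry games in which $\mathrm{STR}$ is far below $\mathrm{OPT}$.

### 3.2 Independent priors

**Theorem 2.** *The price of stability of communication equilibria in basic games with independent priors is exactly $1-1/e$. This holds even for coverage welfare and two types per player.*

**Proof.** The lower bound is Proposition 1. For the upper bound, take $m\ge2$ consumers of unit weight and $m^2$ players. Each player is present independently with probability $1/m$, and a present player may serve any one consumer. Since $|R|$ has mean $m$ and variance at most $m$,
$$\mathrm{OPT}=\mathbb E[\min\{|R|,m\}]\ge m-\sqrt m.$$
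If a strategy profile sends $n_e$ players to consumer $e$, then by concavity its welfare is
$$\sum_e\left(1-(1-1/m)^{n_e}\right)\le m\left(1-(1-1/m)^m\right).$$
Apply Theorem 1 with $\eta=1$, and let $m\to\infty$. The perturbed welfare is a sum of two coverage functions, and so is itself a coverage function. ∎

### 3.3 Correlated priors

**Theorem 3.** *The price of stability of communication equilibria in $n$-player basic games is $O((\log n/n)^{1/5})$. This holds even with two types per player.*

In our construction each player belongs to $k$ markets and has one action for each. One market opens, and its members are present. The actions meant for the open market add up, while the members' other actions are nearly redundant. A player who knows only that she is present is likely to pick the wrong action.

We begin with the markets. Fix $k\ge2$, and let
$$p=\lceil2\ln(24k^4)\rceil,\qquad q=8k^3,\qquad r=k^2p,\qquad n=qr.$$
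There are $kq=8k^4$ markets, arranged in $k$ rows of $q$. Player $i$ belongs to a set $M_i$ that contains one market from each row. Let $R_j$ be the set of members of market $j$. We measure the overlap of a set $J$ of markets by
$$X(J)=\sum_i(|M_i\cap J|-1)^+.$$

**Lemma 1.** *The sets $M_i$ can be chosen so that (a) $X(J)\le p|J|$ whenever $|J|\le2k$, and (b) the average of $\min\{r,|R_j|\}$ over all markets is at least $r/2$.*

**Proof.** Let each player choose a market in each row, uniformly and independently. Fix $J$ with $1\le|J|=\ell\le2k$, and let $\lambda=\ell/q<1/e$. The variable $d=|M_i\cap J|$ is a sum of independent indicators with total mean $\lambda$, so $\Pr[d\ge s]\le\lambda^s/s!$. Hence
$$\mathbb E\,e^{(d-1)^+}\le1+\sum_{s\ge2}\frac{e^{s-1}\lambda^s}{s!}\le1+e(e-2)\lambda^2\le1+2\lambda^2.$$
Since $n\lambda^2=p\ell^2/(8k)\le p\ell/4$, we get $\mathbb E\,e^{X(J)}\le e^{p\ell/2}$. By Markov's inequality,
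$$\Pr[X(J)>p\ell]\le e^{-p\ell/2}\le(3kq)^{-\ell}.$$
By a union bound, (a) fails with probability at most $\sum_{\ell\ge1}3^{-\ell}=1/2$.

Each $|R_j|$ has mean $r$ and variance at most $r$, so $\mathbb E(r-|R_j|)^+\le\sqrt r$. With probability at least $2/3$, the average of $(r-|R_j|)^+$ is therefore at most $3\sqrt r$. This implies (b), since $r\ge36$. Both properties thus hold with positive probability. ∎

Fix such sets, and let $A_i=\{(i,j):j\in M_i\}$. For each market $j$, define its right and wrong actions by
$$O_j=\{(i,j):i\in R_j\},\qquad B_j=\{(i,j'):i\in R_j,\ j'\in M_i\setminus\{j\}\}.$$
Write $B(J)=\bigcup_{j\in J}B_j$. For $S\subseteq\bigcup_iA_i$, define
$$h(S,J)=|S\cup B(J)|-\sum_{j\in J}(|B_j|-2kp),\qquad f(S)=\min\Big\{r,\ \min_{|J|\le k}h(S,J)\Big\}.$$
Extend $f$ so that it ignores the actions $\bot_i$.

**Lemma 2.** *The function $f$ is nonnegative, monotone, and submodular. For every market $j$ and every $S\subseteq\bigcup_iA_i$, it satisfies $f(O_j)\ge\min\{r,|R_j|\}$ and $f(S)\le|S\setminus B_j|+2kp$.*

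**Proof.** Each of the $k$ actions of player $i$ lies in at most $|M_i\cap J|$ of the sets $B_j$ with $j\in J$. Hence $\sum_{j\in J}|B_j|-|B(J)|\le kX(J)$. By Lemma 1(a),
$$h(S,J)\ge|S\setminus B(J)|+kp|J|\qquad\text{whenever }|J|\le2k.\tag{2}$$
In particular, $f$ is nonnegative. It is monotone because $h$ is monotone in $S$.

For submodularity, fix $S$ and $S'$. If $f(S)=r$, then $f(S\cup S')\le f(S)$ and $f(S\cap S')\le f(S')$, which suffices. The case $f(S')=r$ is symmetric.

Otherwise, let $J$ and $J'$ attain $f(S)$ and $f(S')$. The function $h$ is a coverage function of the pair $(S,J)$ minus a modular function. Thus
$$f(S)+f(S')\ge h(S\cup S',J\cup J')+h(S\cap S',J\cap J').$$
The last term is at least $f(S\cap S')$. If $|J\cup J'|\le k$, the first term is at least $f(S\cup S')$ by definition. If $k<|J\cup J'|\le2k$, then by (2) it is at least $k^2p=r\ge f(S\cup S')$.

Next, $h(O_j,\emptyset)=|R_j|$. Suppose $1\le|J|\le k$. An action $(i,j)$ lies in $B(J)$ only if $M_i$ meets $J\setminus\{j\}$. Therefore
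$$|O_j\cap B(J)|\le X(J\cup\{j\})\le p(|J|+1)\le kp|J|,$$
and (2) gives $h(O_j,J)\ge|R_j|$. Finally, $f(S)\le h(S,\{j\})=|S\setminus B_j|+2kp$. ∎

With these lemmas in hand, we return to the theorem.

**Proof of Theorem 3.** With probability $1-1/k$, let the present players be $R_j$ for a uniformly random market $j$. With probability $1/k$, let them be a uniformly random subset of $[n]$. This prior has full support. By Lemmas 1(b) and 2, $\mathrm{OPT}\ge(1-1/k)\,r/2\ge r/4$.

Fix $x\in\prod_iA_i$, and let $n_j$ be the number of players with $x_i=(i,j)$. By Lemma 2, $f(x_{R_j})\le n_j+2kp$. The average of $n_j$ over all markets is $n/(kq)=kp$. Since $f\le r$, it follows that
$$\mathrm{STR}\le3kp+r/k=4kp.$$
Theorem 1 with $\eta=kp$ now yields a game whose price of stability is at most $5kp/(r/4)=20/k$.

This game has $8k^5p=\Theta(k^5\log k)$ players. For a general large $n$, take the largest $k$ that fits. Before applying Theorem 1, add players whose actions are worthless and who are present independently with probability $1/2$. ∎

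## 4 Verifiable Types

We now suppose that the mediator observes types, and ask how low it can drive welfare while its advice is still followed. Throughout this section types are independent and $f$ is a coverage function.

Let $D$ be the sum of the points of a Poisson process on $(0,1)$ with intensity $du/u$. This variable has the Dickman distribution (see Arratia, Barbour, and Tavaré, 2003). It has mean $1$ and no atoms. Its density is $e^{-\gamma}$ on $(0,1]$ and $e^{-\gamma}(1-\ln u)$ on $[1,2]$, where $\gamma$ is Euler's constant. Define $\tau$ and $w^*$ by
$$w^*=\Pr[D>\tau]=\mathbb E[D;\,D\le\tau].$$
As $\tau$ grows, the first expression falls continuously from $1$ to $0$ and the second rises continuously from $0$ to $1$, so a solution exists. The density gives $\tau\approx1.1459$ and $w^*\approx0.3623$. Let $\kappa=\mathbb E(D-\tau)^+$, and note that
$$1-\kappa=\mathbb E\min\{D,\tau\}=(1+\tau)\,w^*.\tag{3}$$

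### 4.1 How much harm can a mediator do?

**Theorem 4.** *In every valid game with coverage welfare and independent priors, every Bayesian solution $\pi$ has $W(\pi)\ge w^*\cdot\mathrm{OPT}$.*

We keep just one constraint per player, namely that she does not gain by acting on her own type alone. To deter this, the mediator must convince her that the consumers she could serve are probably served already. The next lemma limits how many players with independent information can be so convinced.

**Lemma 3.** *Let $\theta_1,\dots,\theta_n$ be independent, let $\mathcal E$ be any event, and let $q_i=\Pr[\mathcal E\mid\theta_i]$. Then*
$$\mathbb E\big(\max_iq_i-\kappa\big)^+\le\tau\Pr[\mathcal E].$$

**Proof.** Let $Q_i=q_i+\delta\xi_i$, where $\delta>0$ and the $\xi_i$ are standard normal variables independent of everything else. The distribution function $F_i$ of $Q_i$ is continuous and strictly increasing. Put $G=\prod_iF_i$ and $\beta=1-G(\kappa)$.

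Let $I_i$ indicate that $Q_i$ is the largest of the $Q_j$ and exceeds $\kappa$. Define
$$Y_i=\mathbb E[I_i\mid\theta_i,\xi_i]=\mathbf 1\{Q_i>\kappa\}\prod_{j\ne i}F_j(Q_i),\qquad L=\sum_iY_i.$$
We will prove that
$$\mathbb E(L-\tau)^+\le\beta\kappa.\tag{4}$$

First we show that (4) implies the lemma. We have $\mathbb E[I_iq_i]=\mathbb E[Y_iq_i]=\mathbb E[Y_i\mathbf 1_{\mathcal E}]$ and $\sum_i\mathbb E I_i=\beta$. Hence
$$\mathbb E\sum_iI_i(q_i-\kappa)=\mathbb E[L\mathbf 1_{\mathcal E}]-\beta\kappa\le\tau\Pr[\mathcal E]+\mathbb E(L-\tau)^+-\beta\kappa\le\tau\Pr[\mathcal E].$$
Since $\sum_iI_i(Q_i-\kappa)=(\max_iQ_i-\kappa)^+$, letting $\delta\to0$ gives the lemma.

To prove (4), we compare $L$ with a truncated Dickman sum. Let $\Pi_1,\dots,\Pi_n$ be independent Poisson processes on $\mathbb R$ with intensities $dF_i/F_i$. The largest point of $\Pi_i$ has distribution $F_i$. Since (4) depends only on the joint law of the $Q_i$, we may take this point to be $Q_i$. Let
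$$Z_i=\sum_{y\in\Pi_i,\ y>\kappa}G(y).$$
For any $y_0\in[-\infty,\infty]$, the process $\Pi_i$ has points above $y_0$ only if $Q_i>y_0$. By Campbell's formula,
$$\mathbb E[Z_i;\,Q_i>y_0]\ge\int_{y>\max\{y_0,\kappa\}}\frac{G(y)}{F_i(y)}\,dF_i(y)=\mathbb E[Y_i;\,Q_i>y_0].$$
Now $Y_i$ is a nondecreasing function of $Q_i$. So for any real $z$, the event $\{Y_i>z\}$ equals $\{Q_i>y_0\}$ for some $y_0$, up to a null set. Consequently
$$\mathbb E(Y_i-z)^+=\mathbb E[Y_i-z;\,Q_i>y_0]\le\mathbb E[Z_i-z;\,Q_i>y_0]\le\mathbb E(Z_i-z)^+.$$
By independence we may replace the $Y_i$ with the $Z_i$ one at a time, which gives
$$\mathbb E(L-\tau)^+\le\mathbb E\Big(\sum_iZ_i-\tau\Big)^+.$$

The union of the $\Pi_i$ has intensity $dG/G$. The map $G$ therefore sends it to a Poisson process on $(0,1)$ with intensity $du/u$. Let $S_u$ be the sum of the points of this process above $u$. Then $\sum_iZ_i=S_{1-\beta}$, and $S_0$ is distributed as $D$.

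Write $(S_{1-\beta}-\tau)^+$ as the sum of its increments as points are added from largest to smallest. The Mecke formula (Last and Penrose, 2017) gives
$$\mathbb E(S_{1-\beta}-\tau)^+=\int_{1-\beta}^1\psi(u)\,du,\qquad\psi(u)=\frac{\mathbb E\big[(S_u+u-\tau)^+-(S_u-\tau)^+\big]}{u}.$$
Equivalently, $\psi(u)=\Pr[S_u+P_u>\tau]$, where $P_u$ is uniform on $(0,u)$ and independent of $S_u$. We may take $P_u$ to be the largest point below $u$, which has exactly these properties. Then $S_u+P_u$ is the sum of all points above $u$ together with the next point, and this can only grow as $u$ decreases. So $\psi$ is nonincreasing, and
$$\int_{1-\beta}^1\psi\le\beta\int_0^1\psi=\beta\,\mathbb E(D-\tau)^+=\beta\kappa.$$
This proves (4). ∎

**Proof of Theorem 4.** Let $o(\theta)$ be an optimal profile, let $a\sim\pi(\theta)$, and let $\omega_e$ be the weight of consumer $e$. Let $q_{i,e}$ be the probability that $a$ serves $e$, conditional on $\theta_i$.

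Consider the deviation in which player $i$ draws an independent profile $\theta'\sim\rho$ and plays $o_i(\theta_i,\theta'_{-i})$. By validity, she earns at least the weight of the consumers whom this action serves and $a$ does not. Given $\theta_i$, her action is independent of $a$. Moreover, $(\theta_i,\theta'_{-i})$ is distributed as $\theta$. Obedience thus implies
$$\mathbb E[v_i(a)]\ge\sum_e\omega_e\,\mathbb E\big[\mathbf 1\{o_i(\theta)\text{ serves }e\}\,(1-q_{i,e})\big].$$
Sum over the players and use $\sum_iv_i\le f$. This yields
$$\begin{aligned}W(\pi)&\ge\sum_e\omega_e\,\mathbb E\big[\mathbf 1\{o(\theta)\text{ serves }e\}\,(1-\max_iq_{i,e})\big]\\&\ge(1-\kappa)\,\mathrm{OPT}-\sum_e\omega_e\,\mathbb E\big(\max_iq_{i,e}-\kappa\big)^+\\&\ge(1-\kappa)\,\mathrm{OPT}-\tau\,W(\pi).\end{aligned}$$
The last step applies Lemma 3 to the event that $a$ serves $e$. The theorem now follows from (3). ∎

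### 4.2 A worst-case mediator

We next show that the constraints we discarded make no difference in the worst case.

**Theorem 5.** *For every $\varepsilon>0$ there is a basic game with coverage welfare and independent priors that has a Bayesian solution $\pi$ with $W(\pi)\le(w^*+O(\varepsilon))\,\mathrm{OPT}$.*

The idea is to serve the consumers who would most tempt the players to deviate, namely those whose *load* exceeds $\tau$. Each recommendation is independent of the payoff from every tempting deviation. A player who considers disobeying is therefore left with her own data.

We first define loads. Suppose $m$ players draw independent uniform *scores* $s_1,\dots,s_m\in[K]$ for a consumer. The highest score wins, with ties broken uniformly at random. Let $x(s)$ be the probability that a player with score $s$ wins, so that $m\sum_sx(s)/K=1$. The consumer's load is $L=\sum_ix(s_i)$.

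As $K\to\infty$, the load converges in distribution to $\sum_{i=1}^mU_i^{m-1}$, where the $U_i$ are independent and uniform on $(0,1)$. The Laplace transform of this sum is
$$\Big(1-\frac1{m-1}\int_0^1(1-e^{-\lambda u})\,u^{\frac1{m-1}-1}\,du\Big)^m.$$
As $m\to\infty$ it tends to $\exp\big(-\int_0^1(1-e^{-\lambda u})\,du/u\big)$, the transform of $D$. Assume $\varepsilon<1/10$ and let $w=w^*+\varepsilon$. Since $D$ has no atoms, we can fix $m$ and $K$ so that
$$\Pr[L>\tau]\le w\qquad\text{and}\qquad\mathbb E[L;\,L\le\tau]\le w.\tag{5}$$

The game has $n=m+1$ players. Each player $i$ has a block $C_i$ of $N$ unit-weight consumers, where $N$ is large. Her type assigns an independent uniform score to every consumer outside $C_i$, so each consumer is scored by $m$ players. Call her type *typical* if, within each other block, each score appears at most $(1+\varepsilon)N/K$ times.

Let $b=\lceil(w+3\varepsilon)N\rceil$, which is at most $N$. There are two kinds of actions.

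- A *home action* serves exactly $b$ consumers of $C_i$. Every type has all of these.
- An *away action* serves consumers outside $C_i$, with at most $(1+\varepsilon)mN\,x(s)/K$ of them having score $s$ for player $i$, for each $s$. Typical types have all of these, and other types have none.

Utilities are marginal contributions.

> **Mediator 1** (threshold mediator). For each player $j$:
> 1. Call a consumer of $C_j$ *heavy* if the consumer's load exceeds $\tau$.
> 2. List $C_j$ with the heavy consumers first, breaking ties by a fixed order.
> 3. Recommend the home action that serves the first $b$ consumers on the list.

**Proof of Theorem 5.** Under Mediator 1, each player earns $b$ and welfare is $nb$. Every other home action also earns $b$. So we need only consider away actions of a typical type $\theta_i$.

Player $i$'s recommendation depends only on the scores of consumers in $C_i$. These are independent of $\theta_i$ and of all scores in the other blocks. It therefore suffices to condition on $\theta_i$.

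Fix $j\ne i$. Given $\theta_i$, the number of heavy consumers in $C_j$ is a sum of $N$ independent indicators. By typicality and (5), its mean is at most $(1+\varepsilon)wN\le(w+\varepsilon)N$. By Chebyshev's inequality, it exceeds $b$ with probability at most $1/(16\varepsilon^2N)$, which is below $\varepsilon/2$ for large $N$.

Hence a consumer to whom player $i$ gave score $s$ is left unserved by the others with probability at most $\Pr[L\le\tau\mid s_1=s]+\varepsilon/2$. An away action then earns at most
$$\sum_s(1+\varepsilon)mN\,\frac{x(s)}K\Big(\Pr[L\le\tau\mid s_1=s]+\frac\varepsilon2\Big)=(1+\varepsilon)N\Big(\mathbb E[L;\,L\le\tau]+\frac\varepsilon2\Big).$$
By (5), this is at most $b$. Mediator 1 is thus a Bayesian solution.

Finally, suppose every consumer is assigned to the winning player, with ties broken independently. The number of score-$s$ consumers that player $i$ wins is binomial with mean $mN\,x(s)/K$. By the law of large numbers, with probability tending to $1$ as $N\to\infty$, all types are typical and each player's winnings form an away action. In that event all $nN$ consumers can be served. So $\mathrm{OPT}\ge(1-o(1))\,nN$, and
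$$W(\pi)/\mathrm{OPT}\le w^*+4\varepsilon+o(1).\qquad∎$$

Together, Theorems 4 and 5 show that with coverage welfare and independent priors, the price of anarchy of Bayesian solutions is exactly $w^*$ in both valid and basic games.

## 5 Conclusion

We asked how much a mediator can help or harm when welfare is submodular. A mediator who must rely on reports does not improve the worst-case guarantee under independent priors, and secures no constant fraction under correlated priors. The obstacle is a chain of players who each gain slightly from their rivals' misses.

One limitation of this argument is that it uses exact equilibrium. The gains from lying in Theorem 1 are tiny, and a mediator may do much better if players ignore such gains.

Two quantitative questions also remain. Under correlated priors, the price of stability lies between $\Omega(n^{-1/2})$ and $O((\log n/n)^{1/5})$, so a mediator may still improve polynomially on having none. For general submodular welfare with independent priors, the price of anarchy of Bayesian solutions lies between Fujii's $(1-1/e)/2$ and $w^*$. Our proof of Theorem 4 treats one consumer at a time, and so does not extend directly to that case.
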